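\documentclass{llncs}

\usepackage{amsmath,amssymb,microtype,enumerate,booktabs}
\usepackage[all]{xy}

\renewcommand*{\ge}{\geqslant}
\renewcommand*{\le}{\leqslant}
\newcommand{\fork}{\operatorname{fork}}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\begin{document}
\title{Complexity of the Core in Additive Hedonic Games \\ on Planar Graphs of Small Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Peters (2017) proved that deciding non-emptiness of the core, and of the strict core, is $\Sigma_2^p$-complete for symmetric additive hedonic games of maximum degree 10. He asked about smaller degrees and about planar and bipartite graphs. We show that the strict core is $\Sigma_2^p$-complete at degree 3, even for symmetric valuations in $\{-1,0,1\}$ on planar bipartite graphs of arbitrarily large girth. The core is $\Sigma_2^p$-complete on planar bipartite graphs of degree 3, and with symmetric valuations on planar graphs of degree 4. Degree 2 is tractable, so the first two degree bounds are optimal and the third is within one of optimal.
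\end{abstract}

\section{Introduction}

In an additive hedonic game, agents are to be divided into coalitions. Each agent $i$ assigns a value $v_i(j)$ to every other agent $j$, and judges a coalition by the total value of its members. A partition is in the \emph{core} if no group can leave and make all its members better off. It is in the \emph{strict core} if no group can leave and make one member better off while harming none of the others.

Woeginger \cite{Woeginger2013} showed that deciding whether the core is non-empty is $\Sigma_2^p$-complete. One might hope for an easier problem when the graph of non-zero valuations is sparse. Peters \cite{Peters2017} showed that both the core and the strict core remain $\Sigma_2^p$-complete for symmetric valuations when this graph has maximum degree 10. He expected that the constant could be lowered, and left open the complexity on planar and on bipartite graphs.

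In this paper, we prove $\Sigma_2^p$-completeness in each of the following cases, always with valuations from a fixed finite set.

\begin{center}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{l l c l l}
\toprule
Concept & Valuations & Degree & Graph & \\
\midrule
core & general & 3 & planar, bipartite & Thm.~\ref{thm:general} \\
core & symmetric & 4 & planar & Thm.~\ref{thm:symmetric} \\
core & symmetric & 5 & bipartite & Cor.~\ref{cor:bipartite} \\
strict core & symmetric, $0,\pm1$ & 3 & planar, bipartite, large girth & Thm.~\ref{thm:strict} \\
\bottomrule
\end{tabular}
\end{center}

Both problems can be solved in polynomial time at degree 2 \cite{peters2016graphical}. Thus a third neighbour takes them from P all the way to the second level of the polynomial hierarchy. The one degree question we do not settle is that of the core of \emph{symmetric} games of degree 3.

All our reductions start from a problem about directed cycles in planar graphs. A stable partition will encode a choice of vertices, and a cycle avoiding these vertices will give a blocking coalition. The difficulty at small degree is that a partition can usually disable a large blocking coalition by a local change that gives one of its members everything she wants. We exclude such changes by a different mechanism in each reduction.

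\section{Preliminaries}

An \emph{additive hedonic game} consists of a finite set $N$ of agents and valuations $v_i:N\to\mathbb Z$ with $v_i(i)=0$. The \emph{utility} of $i$ in a coalition $S\ni i$ is $\sum_{j\in S}v_i(j)$. In a partition $\pi$ of $N$, agent $i$ obtains the utility of her coalition $\pi(i)$. The game is \emph{symmetric} if $v_i(j)=v_j(i)$ for all $i,j$; we then call this number the \emph{weight} of $ij$. The \emph{graph} of the game has an edge $ij$ whenever $v_i(j)\neq0$ or $v_j(i)\neq0$. The \emph{degree} of the game is the maximum degree of this graph, so negative valuations count towards it.

A non-empty coalition $S$ \emph{blocks} $\pi$ if each member has higher utility in $S$ than in $\pi$. It \emph{weakly blocks} $\pi$ if no member has lower utility and some member has higher utility. A partition is \emph{core-stable} if no coalition blocks it, and \emph{strict-core-stable} if no coalition weakly blocks it. Both existence problems lie in $\Sigma_2^p$ by definition, so we only prove hardness.

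Call a coalition \emph{rational} if all its members have non-negative utility in it. Every coalition of a stable partition is rational. If all coalitions of $\pi$ are rational, then so is every coalition that weakly blocks $\pi$.

\section{Related Work}

The closest work is that of Peters \cite{Peters2017}, whose bound of 10 is, to our knowledge, the smallest degree for which $\Sigma_2^p$-hardness was known. From him and from Woeginger \cite{Woeginger2013} we take the plan of encoding one quantifier block in the partition and the other in a blocking coalition. Arranging that coalition in a ring, and giving agents an outside option through a helper, also follows \cite{Peters2017}. Symmetric six-agent games with an empty core appear in Banerjee et al.\ \cite{Banerjee2001} and Aziz et al.\ \cite{ABS}; our separator gadget is in their spirit.

Ohta et al.\ \cite{Ohta2017} prove $\Sigma_2^p$-hardness for valuations in $\{-n,0,1\}$, where $n=|N|$, using games that are neither symmetric nor sparse. For symmetric games of this type, Durand et al.\ \cite{Durand2025} give hardness results at bounded degree, and show NP-hardness of the strict core on bipartite graphs. Chen et al.\ \cite{Chen2023} show that verifying (strict) core stability in friend-oriented games is coNP-complete when the friendship graph is planar and has bounded degree. Hanaka et al.\ \cite{Hanaka2024} prove that the core is $\Sigma_2^p$-complete on graphs of bounded vertex cover number, where the degree is unbounded.

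On the positive side, Peters \cite{peters2016graphical} shows that on graphs of bounded treewidth and bounded degree, any problem expressible by quantifying over agents, coalitions and partitions into connected coalitions is solvable in polynomial time. Splitting a coalition into its connected components changes no utility. Hence his theorem covers both of our problems at degree 2.

\section{A Planar Hard Problem}

A \emph{network} consists of a strongly connected digraph $D$, a matching of undirected \emph{forbidden edges} on its vertices, and a crossing-free drawing of all arcs and forbidden edges. Some forbidden edges are designated as \emph{switches}. We require that
\begin{itemize}
\item each vertex has (in-degree, out-degree) equal to $(1,1)$, $(1,2)$ or $(2,1)$;
\item the ends of forbidden edges have type $(1,1)$; the remaining vertices of type $(1,1)$ are called \emph{plain};
\item every arc has a plain end, and some plain vertex $r$ lies on every cycle;
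\item no cycle contains both ends of a switch.
\end{itemize}
Cycles in digraphs are always simple and directed. Since every arc has a plain end, no arc is a chord of a cycle. A cycle is \emph{legal} if it does not contain both ends of a forbidden edge. A \emph{selection} consists of one end of each switch.

\noindent
\rule{\textwidth}{0.8pt}
\textbf{CYCLE PREVENTION} \\[-6pt]
\rule{\textwidth}{0.5pt}
\textbf{Instance:} A network. \\[3pt]
\textbf{Question:} Is there a selection that meets every legal cycle? \\[-6pt]
\rule{\textwidth}{0.8pt}

\noindent
Subdividing arcs does not affect the answer. The idea of encoding satisfiability by paths that avoid forbidden pairs is due to Gabow et al.\ \cite{Gabow1976}.

\begin{proposition}
\textup{CYCLE PREVENTION} is $\Sigma_2^p$-hard.
\end{proposition}
\begin{proof}
Gutner \cite[Section 3]{Gutner1996} proved that it is $\Pi_2^p$-complete to decide the truth of $\forall\alpha\,\exists\beta\:\phi(\alpha,\beta)$, where $\phi$ is in conjunctive normal form, each clause has three distinct variables, each variable occurs in at most three clauses, and the variable--clause incidence graph is planar. We construct a network that is a yes-instance if and only if such a formula is false.

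A \emph{diamond} consists of an entry, an exit, and two internally disjoint directed paths from entry to exit, called its branches. Take a plane drawing of the incidence graph, and draw the following gadgets in small discs around its vertices.
\begin{itemize}
\item For a variable, take a diamond with a `true' and a `false' branch. If the variable is universal, join the two branches by a switch inside the diamond.
\item For a clause, take a diamond whose right branch contains a vertex $\ell_3$, and whose left branch is replaced by two smaller diamonds in series. Their left branches contain vertices $\ell_1$ and $\ell_2$. Their right branches are joined by a forbidden edge inside the large diamond.
\end{itemize}
Every legal route through a clause gadget visits some $\ell_j$, and for each $j$ there is a legal route visiting $\ell_j$ and neither of the other two.

Let $\ell_1,\ell_2,\ell_3$ stand for the literals of the clause, in their cyclic order in the drawing. Join $\ell_j$ by a forbidden edge, called a \emph{wire}, to a new vertex on the branch of its variable that makes the literal false. A variable has at most three wires, so wires of equal sign are consecutive around it. Hence all this can be drawn without crossings, with every entry and exit of a gadget on the boundary of its disc.

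Now connect the gadgets in a ring, by arcs from the exit of each to the entry of the next. These arcs can be drawn to cross only wires, and only polynomially often. For instance, start from a straight-line drawing, visit the discs from left to right, walk around each disc to reach its entry and exit, and return around the outside. At each crossing, insert a diamond into the arc, cut the wire, and attach each loose end to a new vertex on the branch facing it.

Every cycle passes through all gadgets and all these new diamonds. If a legal cycle contains one end of an original wire, then it must take the far branch of each successive diamond on that wire, and so it misses the other end. Conversely, if a cycle misses one end, then taking the branches facing that end respects all parts of the wire. So the cut wire has the same effect as the original one. Finally, subdivide all arcs, and let $r$ be a plain vertex between two gadgets and outside all diamonds. The result is a network.

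Selections correspond to assignments to $\alpha$, each variable taking the value of its unselected branch. A legal cycle avoiding the selection exists if and only if we can choose values for $\beta$ and a true literal in each clause.
\end{proof}

\section{Core for Games of Degree Three}

Our first reduction is the simplest. Each agent likes her successor and dislikes her predecessor. Then a path cannot be part of a rational coalition unless it closes up to a cycle.

\begin{theorem}\label{thm:general}
Deciding whether an additive hedonic game has a core-stable partition is $\Sigma_2^p$-complete, even if its graph is planar, bipartite and of maximum degree 3, and all valuations lie between $-7$ and $6$.
\end{theorem}
\begin{proof}
Take a network. By subdividing next to $r$, we obtain three consecutive plain vertices $c_1\to c_2\to a$ that lie on every cycle. Add vertices $d,b$ and arcs $c_2\to d\to b\to c_1$. This creates exactly one new cycle, $K=\{c_1,c_2,d,b\}$. The agents are the vertices, together with two agents $s,s'$ for each switch. The non-zero valuations are as follows.
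\begin{itemize}
\item For each arc $x\to y$, let $v_x(y)=6$ and $v_y(x)=-4$, except that $v_{c_2}(d)=5$ and $v_{c_1}(b)=-5$.
\item Let $v_a(b)=3$ and $v_b(a)=1$.
\item For each forbidden edge $xy$ that is not a switch, let $v_x(y)=v_y(x)=-7$.
\item For each switch $tf$, let $v_t(s)=v_f(s)=2$, $v_s(t)=v_s(f)=-1$ and $v_s(s')=1$.
\end{itemize}
The graph is planar and has maximum degree 3. If we delete all arcs of $D$ other than $c_1\to c_2\to a$, what remains is a disjoint union of stars and one $K_{2,3}$. Colour this properly with two colours, and subdivide each arc of $D$ whose ends receive the same colour. The game built from the subdivided network is bipartite.

We claim that \emph{the arcs inside a rational coalition form disjoint cycles}. A member with an in-neighbour in the coalition loses at least 4, and can gain at most 3 from edges that are not arcs. So she has an out-neighbour in the coalition. A member with two in-neighbours would have utility at most $6-8$. Thus, inside the coalition, each in-degree is at most 1 and at most the corresponding out-degree. In-degrees and out-degrees have the same sum, so they agree at every member. This proves the claim.

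A cycle of $D$ inside a rational coalition is legal. As a coalition, a legal cycle of $D$ gives each member utility 2. The coalition $K$ gives utility 1 to $c_1,c_2$ and utility 2 to $d,b$. We show that the core is non-empty if and only if the network is a yes-instance.

$\impliedby$: Let $T$ be a selection meeting all legal cycles. Let $\pi$ consist of $K$, of the coalition $\{s,s',t\}$ for each switch with selected end $t$, and of singletons. These are rational. Suppose $S$ blocks $\pi$. No agent $s'$ can gain, so $S$ contains no $s'$, and hence no $s$. If $S$ contains a cycle of $D$, then this cycle contains some $t\in T$, who has utility 2 in both $S$ and $\pi$. If $S$ contains $K$, then $d$ does not gain. So there is no arc inside $S$. Since all members need positive utility, $S=\{a,b\}$. But then $b$ drops from 2 to 1. Hence $\pi$ is core-stable.

$\implies$: Let $\pi$ be core-stable. Suppose one of its coalitions contains a cycle of $D$. Then it contains $c_1$ and $a$, and by the claim it does not contain $b$. So $a$ has utility 2 and $b$ has utility at most 0, and $\{a,b\}$ blocks. Hence there is no such coalition. Next, $K$ lies inside a coalition, for otherwise $c_1,c_2,d$ have utility 0 and $b$ has at most 1, so that $K$ blocks. By the claim, this coalition does not contain $a$.

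It follows that every vertex of $D$ has utility at most 1, except for ends of switches that are together with their agent $s$. By rationality, $s$ is together with at most one end. So some selection $T$ contains all the exceptional vertices. A legal cycle avoiding $T$ would block $\pi$, and therefore $T$ meets all legal cycles.
\end{proof}

\section{Core for Symmetric Games of Degree Four}

With symmetric valuations, we need another way to keep neighbours on a cycle apart. We use a gadget that forces two given agents $g$ and $z$ into different coalitions of every stable partition, but still lets them deviate together.

A \emph{separator} between $g$ and $z$ consists of six new agents $a,b,c,p,q,h$, whose only edges are those in Table~\ref{table:separator}. Each of the six has degree 4. Among themselves they form an octahedron with the edge $bq$ removed. So $b$ and $q$ share a face, and a separator can be drawn in place of an edge $gz$.

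\begin{table}[t]
\centering
\setlength{\tabcolsep}{4pt}
\begin{tabular}{l *{13}{c}}
\toprule
edge & $ab$ & $bc$ & $ap$ & $pq$ & $qc$ & $hp$ & $hq$ & $ac$ & $bp$ & $ha$ & $hc$ & $bg$ & $qz$ \\
\midrule
weight & 2 & 4 & 9 & 7 & 13 & 8 & 8 & $-8$ & $-7$ & $-30$ & $-30$ & 1 & $-30$ \\
\bottomrule \\
\end{tabular}
\caption{The separator. Throughout the reduction, each agent's positive weights sum to less than 30, so no rational coalition contains an edge of weight $-30$.}
\label{table:separator}
\end{table}

\begin{lemma}\label{lem:separator}
Consider a game containing a separator between $g$ and $z$.
\begin{enumerate}[(i)]
\item In every core-stable partition, $g$ and $z$ are in different coalitions.
\item If $a,b,c,p,q,g$ share a coalition without $z$, and $h$ is alone, then the six agents have non-negative utility and no set of them blocks.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We first show that $b$ and $p$ are together. Suppose not. Recall that $h$ is with neither $a$ nor $c$. There are three cases.
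\begin{itemize}
\item $p$ and $q$ are apart. Then $p,q,h$ have utilities at most $9,13,8$. The coalition $\{p,q,h\}$ gives them $15,15,16$ and blocks.
\item $p,q,h$ are together. Then $p$ and $q$ have utility 15. If $b$ and $c$ are apart, they have at most 3 and 0, and $\{b,c\}$ blocks. If they are together, then $a$ is not with them, as she would get $2-8$. So $a,p,q,c$ have $0,15,15,4$. The coalition $\{a,p,q,c\}$ gives them $1,16,20,5$ and blocks.
\item $p$ and $q$ are together without $h$. Then $h$ has utility 0. Since neither $\{p,h\}$ nor $\{q,h\}$ blocks, $p$ and $q$ have at least 8, so $a$ and $c$ are with them. Now $a$ has 1 and $b$ has at most 1, and $\{a,b\}$ blocks.
\end{itemize}
So $b$ is with $p$, which costs her 7. By rationality for $b$, the coalition contains $a$, $c$ and $g$. By rationality for $c$, it contains $q$. Hence it does not contain $z$.

(ii) The utilities of $a,b,c,p,q,h$ are $3,0,9,9,20,0$. A blocking set of these agents is rational, so it gives $q$ at most 20 and cannot contain her. Without $q$, agent $p$ gets at most 9 and $c$ at most 4, which excludes both. Then $a$ gets at most 2, which excludes her. Finally $b$ and $h$ get 0.
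\end{proof}

\begin{theorem}\label{thm:symmetric}
Deciding whether a symmetric additive hedonic game has a core-stable partition is $\Sigma_2^p$-complete, even if its graph is planar and of maximum degree 4, and all weights lie between $-30$ and $13$.
\end{theorem}
\begin{proof}
Given a network, we build the following game.
\begin{itemize}
\item For each vertex $x$, take two \emph{twins} $x^-,x^+$, joined by an edge of weight 10.
\item For each arc $x\to y$, add a \emph{link} $x^+y^-$ of weight 3, and a separator between a twin of $x$ and a twin of $y$.
\item For each forbidden edge $xy$, join a twin of $x$ to a twin of $y$ with weight $-30$.
\item For each switch $tf$, additionally take an agent $s$, joined with weight 3 to a twin of $t$ and to a twin of $f$.
\end{itemize}
To decide which twins are used, first draw each pair of twins as one point. Draw each separator on the left of its arc, and each agent $s$ alongside its switch. At most six edges meet at the point $x$. Their cyclic order can be cut into two intervals of at most three edges, one containing the incoming links and one the outgoing links. For type $(1,1)$ this is immediate. For the other two types, the two links of the same direction and the one separator between them form one interval. Splitting the point accordingly into $x^-$ and $x^+$ gives a planar graph of maximum degree 4.

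Note that a twin has utility at most 9 without her partner. We show that the core is non-empty if and only if the network is a yes-instance.

$\impliedby$: Let $T$ be a selection meeting all legal cycles. Form one coalition for each pair of twins. Add each agent $s$ to the coalition of the selected end of her switch. In each separator, add $a,b,c,p,q$ to the coalition of $g$, and leave $h$ alone. All coalitions of the resulting partition $\pi$ are rational, and each twin has utility at least 10.

Suppose $S$ blocks $\pi$. Then $S$ contains both twins of a vertex or neither. Let $U$ be the set of vertices whose twins are in $S$. By rationality, $U$ contains no forbidden edge. An agent $s$ gains only if she has both her neighbours, so $S$ contains no such agent. If $U$ were empty, the part of $S$ in some separator would block, contrary to Lemma~\ref{lem:separator}(ii). So $U\neq\emptyset$.

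For $x\in U$, the twin $x^+$ is already with her partner and all her neighbours of weight 1 in $\pi$, and with none of negative weight. So she can only gain through a link. Thus every vertex of $U$ has an out-neighbour in $U$. Hence $U$ contains a legal cycle, and so it contains some $t\in T$. The twin of $t$ adjacent to $s$ has only one link. In $S$ she gains at most 3 from this link and loses the 3 she had from $s$, a contradiction.

$\implies$: Let $\pi$ be core-stable. Twins are together, since otherwise they block as a pair. Hence each agent $s$ is with the twins of at most one end of her switch. Let $T$ be a selection containing all ends that are with their agent $s$, and suppose a legal cycle $C$ avoids $T$. By Lemma~\ref{lem:separator}(i), no link lies inside a coalition of $\pi$. Each twin has a link, and hence at most two edges of weight 1. So the twins of the vertices of $C$ have utility at most 12 in $\pi$. By forming a coalition they each get at least 13, a contradiction.
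\end{proof}

\begin{corollary}\label{cor:bipartite}
The same problem is $\Sigma_2^p$-complete for symmetric games with bounded weights on bipartite graphs of maximum degree 5.
\end{corollary}
\begin{proof}
Take a game from Theorem~\ref{thm:symmetric}. All its utilities lie between $-120$ and $120$. Replace each agent $i$ by two copies $i',i''$ joined with weight 241, and each edge $ij$ by edges $i'j''$ and $i''j'$ of the same weight. A core-stable partition keeps the two copies of each agent together, as they would otherwise block. Any coalition blocking a partition that keeps copies together must keep them together too. In such coalitions, utilities are those of the original game plus 241. So one core is empty if and only if the other is.
\end{proof}

\section{Strict Core for Symmetric Games of Degree Three}

For the strict core, we only need \emph{friends} (weight 1) and \emph{enemies} (weight $-1$). Here it is easy to force agents together. On the other hand, members of a weakly blocking coalition need not gain, so it takes more work to make a deviation spread around a cycle.

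\begin{theorem}\label{thm:strict}
For every fixed $\gamma\ge3$, deciding whether a symmetric additive hedonic game has a strict-core-stable partition is $\Sigma_2^p$-complete, even if all valuations lie in $\{-1,0,1\}$ and the graph is planar and bipartite, with maximum degree 3 and girth at least $\gamma$.
\end{theorem}

We first describe the parts from which the game is built. A \emph{cord} is a path of at least two friendship edges whose inner agents have no other edges. The agents are divided into \emph{pieces} and \emph{joints}.
\begin{itemize}
\item A piece is a tree of maximum degree 3 made of cords. It has separate leaves for all its contacts with the rest of the game.
\item A joint is a single agent with three friends. One is another joint. The other two lie on cords leading to leaves of pieces, possibly of the same piece. The inner agents of these cords count as members of those pieces, and we say that the joint is \emph{attached} to the pieces.
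\item Two pieces may be in \emph{conflict}. This means that one leaf of the first is an enemy of two leaves of the second.
\end{itemize}

Any such game has degree at most 3. It is planar provided that it can be drawn without crossings when each piece is a point and each conflict is an edge. The edges outside cords form disjoint paths of at most two edges. So we can 2-colour the ends of the cords properly with respect to these edges, and then give each cord length $\gamma$ or $\gamma+1$ according to the colours of its ends. The graph is then bipartite. Its girth is at least $\gamma$, since each of its cycles contains a whole cord.

Call a set $S$ of agents \emph{tidy} if
\begin{enumerate}[(T1)]
\item each piece is either \emph{present} (contained in $S$) or disjoint from $S$;
\item $S$ contains every joint attached to a present piece;
\item every joint in $S$ has at least two friends in $S$;
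\item no two present pieces are in conflict.
\end{enumerate}
In a tidy set, each member of a present piece has all her friends and none of her enemies. So she has her highest possible utility.

\begin{lemma}\label{lem:tidy}
In a strict-core-stable partition, every cord lies inside a coalition and every coalition is tidy. If all coalitions of a partition $\pi$ are tidy, then every coalition weakly blocking $\pi$ is tidy.
\end{lemma}
\begin{proof}
Let $\pi$ be strict-core-stable, and let $ij$ be an edge of a cord, where $j$ is an inner agent. If $j\notin\pi(i)$, then $j$ has utility at most 1. In $\pi(i)\cup\{j\}$ she has at least 1, agent $i$ gains, and nobody loses. This is impossible, so each cord lies inside a coalition, which gives (T1)--(T3). If two pieces in conflict shared a coalition, some leaf would have utility $1-2$. This gives (T4).

For the second statement, let $S$ weakly block $\pi$. Each member of a piece who belongs to $S$ must keep her highest possible utility. So $S$ contains all her friends and none of her enemies, which gives (T1), (T2) and (T4). Joints have utility at least 2 in $\pi$, which gives (T3).
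\end{proof}

From now on, we use the name of a piece also for the statement that it is present. Joints come in linked pairs, which we use in two ways.

A \emph{bond} between pieces $X$ and $Y$ is a pair of adjacent joints, one attached twice to $X$ and the other twice to $Y$. A tidy set contains one of these joints if and only if its piece is present. The joint then has utility 3 if both pieces are present, and utility 2 otherwise.

For pieces $X,B,Y$, the gadget $\fork(X;B,Y)$ has a new piece $Z$ and two adjacent joints $m,n$. The joint $m$ is attached to $X$ and $B$, and $n$ is attached to $Y$ and $Z$. There are conflicts between $B$ and $Y$ and between $Z$ and $X$. See Figure~\ref{fig:gadgets}.

\begin{figure}[t]
\[
\vcenter{\xymatrix{
X \ar@{=}[r] \ar@{.}[d] & m \ar@{=}[r] \ar@{-}[d] & B \ar@{.}[d] \\
Z \ar@{=}[r] & n \ar@{=}[r] & Y
}}
\qquad\qquad
\vcenter{\xymatrix@R-0.8pc{
& A_y \ar@{-}[dl] \ar@{-}[d] \ar@{-}[dr] & \\
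A_F \ar@{-}[r] \ar@{-}[dr] & Q \ar@{-}[r] \ar@{-}[d] & A_{F'} \\
& B \ar[ur] \ar@{.}[d] & \\
& A_x &
}}
\]
\caption{Left: a fork, with cords doubled and conflicts dotted. Right: the layout of a crossing. The fork and the two three-piece rules fill the triangles $A_FBQ$, $A_FQA_y$ and $QA_yA_{F'}$. The arrow is the rule $B\to A_{F'}$.}
\label{fig:gadgets}
\end{figure}

\begin{lemma}\label{lem:fork}
In a tidy set, every joint of a fork that belongs to the set has utility exactly 2, and
\[ (X\to B\lor Y)\ \land\ \lnot(B\land Y) \]
holds. Conversely, if this formula holds, we can choose which of $m,n,Z$ to include so that (T2)--(T4) hold within the fork.
\end{lemma}
\begin{proof}
If $m$ has all three friends, then $X$ and $B$ are present, so $Y$ and $Z$ are absent, and $n$ violates (T3). The argument for $n$ is symmetric. If $X$ is present and $B$ is absent, then $m$ needs $n$. As $Z$ is absent, $n$ needs $Y$. The conflict gives $\lnot(B\land Y)$.

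Conversely, the formula allows the present pieces among $X,B,Y$ to be $\emptyset$, $\{X,B\}$, $\{X,Y\}$, $\{Y\}$ or $\{B\}$. In these cases include, respectively, nothing; $m$; $m$ and $n$; $n$ and $Z$; or all of $m,n,Z$.
\end{proof}

From forks we build three kinds of \emph{rules}.
\begin{itemize}
\item $X\to B$: take a new piece $Y$ in conflict with $X$, and add $\fork(X;B,Y)$.
\item $X\land P\to Y$: take a new piece $B$ in conflict with $P$, and add $\fork(X;B,Y)$.
\item $X\land P\to Y_1\lor Y_2$: take a new piece $B$, and add $\fork(X;B,Y_1)$ and the rule $B\land P\to Y_2$.
\end{itemize}
By Lemma~\ref{lem:fork}, every tidy set satisfies the implication naming the rule. Conversely, if the implication holds, the rule can be completed tidily. In the first rule, leave $Y$ out. In the other two, include $B$ exactly when $X$ is present and $Y$ (respectively $Y_1$) is absent. Each rule can be drawn in a disc with its given pieces on the boundary; for the third rule their cyclic order is $X,Y_1,Y_2,P$.

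\begin{proof}[of Theorem~\ref{thm:strict}]
Given a network, take a piece $A_x$ for each vertex $x$, and a piece $A_F$ inside each face $F$ of the drawing. Let $F_0$ be a face incident with $r$. Add the following.
\begin{itemize}
\item A bond between $A_r$ and $A_{F_0}$, called the \emph{root bond}.
\item For each forbidden edge $xy$, a conflict between $A_x$ and $A_y$.
\item For each switch $e=tf$, additionally a piece $W_e$ with bonds to $A_t$ and $A_f$. It is drawn alongside $e$ in an adjacent face $F$, and is in conflict with $A_F$.
\item For each vertex $x$ with two out-neighbours $y_1,y_2$, the rule $A_F\land A_x\to A_{y_1}\lor A_{y_2}$. Here $F$ is the face at the corner between the arc entering $x$ and the arc $x\to y_1$.
\item For each remaining arc $x\to y$, with faces $F$ and $F'$ on its two sides, a \emph{crossing} from $F$ to $F'$. It consists of new pieces $B$ and $Q$, a conflict between $B$ and $A_x$, and
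\[ \fork(A_F;B,Q),\quad B\to A_{F'},\quad A_F\land Q\to A_y,\quad Q\land A_y\to A_{F'}. \]
\end{itemize}
In a crossing we have $F\neq F'$, because every arc lies on a cycle. The forbidden edges and the arcs leaving vertices of out-degree 2 form a forest. So any two faces are connected by a sequence of steps across the remaining arcs. We choose the directions of the crossings so that every face can be reached from $F_0$.

Each gadget can be drawn along the arcs or edges it replaces, with its face pieces on the correct sides; Figure~\ref{fig:gadgets} shows this for crossings. Hence the game is planar.

In a tidy set, a crossing enforces
\begin{equation}\label{eq:crossing}
A_F\to A_{F'} \qquad\text{and}\qquad A_F\land A_x\to A_y.
\end{equation}
Indeed, $A_F$ requires $B$ or $Q$. If $B$ is present, then $A_{F'}$ is present and $A_x$ is not. If $Q$ is present, we get $A_y$ and then $A_{F'}$. Conversely, if both face pieces are present and $A_x\to A_y$ holds, the crossing can be completed tidily: of $B$ and $Q$, include only $Q$ if $A_y$ is present, and only $B$ otherwise.

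Call the connected components formed by the cords \emph{clusters}. The cords of $\fork(X;B,Y)$ connect $X$ with $B$ and $Y$ with $Z$, while bonds do not connect different pieces by cords. Each crossing connects $A_F$ via $B$ with $A_{F'}$, so all face pieces lie in one cluster, the \emph{frame}. There is one further cluster for each $A_x$, each $W_e$, each $Q$, and the new piece $Y$ of each rule of the first kind. In every fork, $X$ and $Y$ lie in different clusters, and so do $X$ and $P$ in every rule of the other two kinds. It follows that no cluster contains a conflict. Also, every $A_x$ is in conflict with a piece of the frame.

We show that the strict core is non-empty if and only if the network is a yes-instance.

$\impliedby$: Let $T$ be a selection meeting all legal cycles. Let $\pi$ be the partition into clusters, except that for each switch $e$ with selected end $t$, we merge the clusters of $W_e$ and $A_t$. All coalitions of $\pi$ are tidy. Suppose $S$ weakly blocks $\pi$. Then $S$ is tidy by Lemma~\ref{lem:tidy}. Neither members of pieces nor joints of forks can gain. So $S$ contains both pieces of some bond whose pieces are apart in $\pi$.

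Consider a switch $e=tf$ with $t\in T$. The joints of the bond between $W_e$ and $A_t$ have utility 3 in $\pi$, so $S$ contains both of these pieces or neither. As $A_t$ and $A_f$ are in conflict, $S$ does not contain both $W_e$ and $A_f$.

Therefore the gain occurs at the root bond, and $A_r$ and $A_{F_0}$ are present. By \eqref{eq:crossing}, all face pieces are present. So no $W_e$ is present, and hence no $A_t$ with $t\in T$. Let $U=\{x : A_x\subseteq S\}$. This set contains $r$, avoids $T$, and contains no forbidden edge. By \eqref{eq:crossing} and the rules at vertices of out-degree 2, every vertex of $U$ has an out-neighbour in $U$. So $U$ contains a legal cycle avoiding $T$, a contradiction.

$\implies$: Let $\pi$ be strict-core-stable. By Lemma~\ref{lem:tidy}, its coalitions are tidy unions of clusters. Thus $A_r$ is not with the frame, and each $W_e$ is with the piece of at most one end of $e$. Let $T$ be a selection containing all ends whose piece is with $W_e$, and suppose a legal cycle $C$ avoids $T$.

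Take all face pieces, the pieces $A_x$ with $x\in C$, and no piece $W_e$. Since $C$ is legal and contains an out-neighbour of each of its vertices, we can complete all gadgets to obtain a tidy set $S$. In $S$, members of pieces have their highest possible utility. Joints of forks have utility 2, as they do in $\pi$. A joint in $S$ from a bond of a switch is attached to some $A_x$ with $x\notin T$, so she too has utility 2 in both $S$ and $\pi$. Since $r\in C$, the joints of the root bond move from 2 to 3. So $S$ weakly blocks $\pi$, a contradiction.
\end{proof}

The proof is unchanged if $-1$ is replaced by any smaller number. In particular, Theorem~\ref{thm:strict} also holds for the valuations $\{-n,0,1\}$ studied in \cite{Ohta2017,Durand2025}.

\section{Conclusions and Open Problems}

For both the core and the strict core of additive hedonic games, the existence problem is tractable at degree 2 and $\Sigma_2^p$-complete at degree 3, even on planar bipartite graphs. For the strict core, hardness needs only symmetric valuations with two non-zero values. One non-zero value is not enough, since then either the grand coalition or the partition into singletons is strict-core-stable.

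For the core of symmetric games, we have lowered the degree from 10 to 4, but we have not been able to decide the case of degree 3. We do not know whether a symmetric game of degree 3 can have an empty core at all. If it cannot, then Theorem~\ref{thm:symmetric} is optimal as well. It is also open whether the core of symmetric games remains hard on graphs that are planar and bipartite at the same time.

\begin{thebibliography}{10}

\bibitem{ABS}
Aziz, H., Brandt, F., Seedig, H.G.: Computing desirable partitions in additively separable hedonic games. Artificial Intelligence 195, 316--334 (2013)

\bibitem{Banerjee2001}
Banerjee, S., Konishi, H., S\"{o}nmez, T.: Core in a simple coalition formation game. Social Choice and Welfare 18(1), 135--153 (2001)

\bibitem{Chen2023}
Chen, J., Cs\'{a}ji, G., Roy, S., Simola, S.: Hedonic games with friends, enemies, and neutrals: Resolving open questions and fine-grained complexity. In: Proceedings of AAMAS (2023), arXiv:2203.09655

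\bibitem{Durand2025}
Durand, M., Erlacher, L., M\"{u}ller Vistisen, J., Simola, S.: Parameterized complexity of hedonic games with enemy-oriented preferences (2025), arXiv:2502.13703

\bibitem{Gabow1976}
Gabow, H.N., Maheshwari, S.N., Osterweil, L.J.: On two problems in the generation of program test paths. IEEE Transactions on Software Engineering SE-2(3), 227--231 (1976)

\bibitem{Gutner1996}
Gutner, S.: The complexity of planar graph choosability. Discrete Mathematics 159, 119--130 (1996)

\bibitem{Hanaka2024}
Hanaka, T., K\"{o}hler, N., Lampis, M.: Core stability in additively separable hedonic games of low treewidth (2024), arXiv:2402.10815

\bibitem{Ohta2017}
Ohta, K., Barrot, N., Ismaili, A., Sakurai, Y., Yokoo, M.: Core stability in hedonic games among friends and enemies: Impact of neutrals. In: Proceedings of IJCAI. pp. 359--365 (2017)

\bibitem{peters2016graphical}
Peters, D.: Graphical hedonic games of bounded treewidth. In: Proceedings of AAAI. pp. 586--593 (2016)

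\bibitem{Peters2017}
Peters, D.: Precise complexity of the core in dichotomous and additive hedonic games. In: Proceedings of ADT (2017), arXiv:1509.02333

\bibitem{Woeginger2013}
Woeginger, G.J.: A hardness result for core stability in additive hedonic games. Mathematical Social Sciences 65(2), 101--104 (2013)

\end{thebibliography}

\end{document}
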